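# Infinitely many parity switches of the ground state in trapped binary condensates with the spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a harmonically trapped one-dimensional binary Bose-Einstein condensate with the spin-orbit coupling of strength $\kappa$, in which the inter-species repulsion exceeds the intra-species one. Zezyulin, Driben, Konotop, and Malomed observed numerically that its even and odd striped modes take turns in being stable. We prove that, for every norm and all such interaction strengths, the *global ground state* changes its parity infinitely many times as $\kappa\to\infty$. The energy difference between the two modes is exponentially small, and we find its leading term. The sign of this term oscillates because the nearest complex singularities of the condensate's envelope never lie on the imaginary axis. Away from the switching points, the mode of lower energy is nonlinearly stable, and the other one is linearly unstable with a growth rate that we determine. We also find the exponentially small Zeeman splitting at which asymmetric ground states merge with an even one.

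## I. Introduction

Laser-induced spin-orbit (SO) coupling [1] allows a Bose-Einstein condensate (BEC) to occupy two momentum states at once. Their interference produces stripes [2]. In a uniform medium the stripes can be shifted at no cost in energy. In a trap the sliding mode acquires a small nonzero frequency [3], and the ground state must select a position for the stripes.

Zezyulin, Driben, Konotop, and Malomed [4] studied this selection for an immiscible binary BEC in a harmonic-oscillator (HO) trap. They found *even* modes, with a domain at the center, and *odd* modes, with a domain wall there. Their main result is a chart of alternating stability regions, obtained by solving the Bogoliubov-de Gennes (BdG) equations numerically, for one ratio of the interaction constants and a bounded range of the other parameters. The chart does not show whether the alternation continues, whether it survives at small norms, or whether the stable modes minimize the energy.

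Rigorous work on SO-coupled condensates includes existence and limits of ground states [5] and a one-dimensional phase-transition model of stripes [6]. We know of no proof of the alternation. The difficulty is that the competing energies agree to all orders in $1/\kappa$.

Pinning of this kind has been calculated by formal exponential asymptotics for solitons in nonlinear and discrete lattices [7], and bounded rigorously from above for the discrete nonlinear Schrödinger equation [8]. We use two ideas from that field. The first is that a pair of singularities off the imaginary axis makes an exponentially small quantity oscillate [9,10]. The second is the reduction to an inner equation near a singularity, whose Laplace transform determines the prefactor and may have positive coefficients [11].

In this work we prove the alternation for all norms and all immiscible repulsive interactions, and give its asymptotic law. Neither the nonlinearity nor its spin-dependent part is assumed small.

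## II. The model

The Gross-Pitaevskii equations of Ref. [4] are

$$
i\partial_t\psi_j=-\tfrac12\partial_x^2\psi_j+\tfrac12x^2\psi_j+i\kappa\partial_x\psi_{3-j}-(-1)^j\tfrac{\Omega}{2}\psi_j+(g_1|\psi_j|^2+g|\psi_{3-j}|^2)\psi_j,\tag{1}
$$

with $j=1,2$. They conserve the Hamiltonian $H$ and the norm $N=\int(|\psi_1|^2+|\psi_2|^2)dx$. A *ground state* is a global minimizer of $H$ at fixed $N$, and states differing by a constant phase are identified. In an even mode, one component is even in $x$ and the other is odd. In an odd mode, $\psi_2(x)=\pm i\psi_1(-x)$.

We fix arbitrary $N>0$ and $g>g_1>0$, and define

$$
k=4\kappa,\qquad G=\frac{3g_1+g}{4},\qquad \gamma=\frac{g-g_1}{3g_1+g}\in(0,1),\qquad n=GN .
$$

The substitution $\psi_{1,2}=(e^{i\kappa x}v\pm e^{-i\kappa x}w)/(2\sqrt G)$ turns the constraint into $\frac12\int(|v|^2+|w|^2)dx=n$. With $A=-\partial_x^2+x^2$, the rescaled energy $E=2G(H+\kappa^2N/2)$ is

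$$
E=E_\infty-\gamma\,\mathrm{Re}\!\int e^{ikx}v^2\bar w^2dx+\Omega\,\mathrm{Re}\!\int e^{ikx/2}v\bar w\,dx,\tag{2}
$$

$$
E_\infty=\tfrac12\langle v,Av\rangle+\tfrac12\langle w,Aw\rangle+\tfrac14\int\left[(|v|^2+|w|^2)^2+\gamma(|v|^2-|w|^2)^2\right]dx .
$$

The energy space $\Sigma$ is the form domain of $A$. It embeds compactly in $L^2\cap L^4$.

The envelope of the stripes will be the scalar ground state $\phi$, defined by

$$
\phi''=Q\phi+2\phi^3,\qquad Q=x^2-\lambda_0,\qquad\int\phi^2dx=n .\tag{3}
$$

It is the unique positive minimizer of $\langle\phi,A\phi\rangle+\int\phi^4dx$ at this norm [12]. It is even, and comparison with a Gaussian gives $|\phi|+|\phi'|\le Ce^{-x^2/3}$. We write $L_\sigma=A-\lambda_0+\sigma\phi^2$. Then $L_2\ge0$, with kernel spanned by $\phi$, and $L_\sigma>0$ for $\sigma>2$. Constants below may depend on $N,g,g_1$, but not on $k$.

## III. Alternation at zero Zeeman splitting

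The alternation is governed by the continuation of $\phi$ to complex $x$.

**Lemma 1.** *The widest strip $|\mathrm{Im}\,x|<b$ in which $\phi$ is analytic has $0<b<\infty$. Its upper edge contains finitely many singular points $x_j=a_j+ib$, $j=1,\dots,\ell$, placed symmetrically about the imaginary axis. All $a_j$ are nonzero. Near $x_j$, within the closed strip,*

$$
\phi(x)=\frac{\epsilon_j}{x-x_j}+O(|x-x_j|),\qquad\epsilon_j=\pm1 .\tag{4}
$$

Define

$$
S(k)=\sum_{j=1}^{\ell}\cos(a_jk),\qquad \Gamma=\langle\phi,L_{2+4\gamma}^{-1}\phi\rangle>0 .
$$

**Theorem 1.** *Let $\Omega=0$. For all sufficiently large $\kappa$, Eq. (1) has stationary modes of norm $N$ with profiles*

$$
(\psi_1,\psi_2)=G^{-1/2}\phi(x)\big(\cos(\kappa x+\alpha),\,i\sin(\kappa x+\alpha)\big)+O(1/\kappa).
$$

*Two are even $(\alpha=0,\pi/2)$ and two are odd $(\alpha=\pm\pi/4)$. They have the following properties.*

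*(a) The difference $\Delta=H_{\rm odd}-H_{\rm even}$ satisfies*

$$
\Delta=\frac{\Theta(\gamma)}{G}\,k^3e^{-bk}\,[S(k)+o(1)].\tag{5}
$$

*The constant $\Theta$, given by Eq. (18), depends only on $\gamma$, and $\Theta\ge\pi\gamma/3$.*

*(b) If $\Delta>e^{-4bk/3}$, the ground states are exactly the two even modes. If $\Delta<-e^{-4bk/3}$, they are exactly the two odd modes. In both cases each ground state is orbitally stable in $\Sigma$.*

*(c) In both cases of (b), the lowest squared BdG frequency, apart from the zero due to the overall phase, is*

$$
\omega^2=\pm\frac{2G\Delta}{\Gamma}\,[1+o(1)],\tag{6}
$$

*with $+$ for the even modes and $-$ for the odd ones. Thus the modes of higher energy have a real growth rate $|\omega|$.*

*(d) There are $\kappa_0$ and $T_0$ such that each case of (b) occupies at least the fraction $1/(5\ell)$ of every interval of length $T_0$ in $[\kappa_0,\infty)$. The values of $\kappa$ covered by neither case have density zero. In particular, the ground state changes parity infinitely often.*

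For orientation, the trial state $(v,w)=(e^{i\alpha}\phi,e^{-i\alpha}\phi)$ has pinning energy $-\gamma\cos4\alpha\int\phi^4\cos kx\,dx$. For the Gaussian envelope of the weakly nonlinear theory, this integral is proportional to $e^{-2\kappa^2}$, so that theory always favors the even modes. Theorem 1 shows that the alternation nevertheless occurs at any $N>0$. The trial state cannot prove this, since its error in energy is far larger than (5).

### A. Singularities of the envelope

We prove Lemma 1. On a vertical segment of fixed length, and as long as $|\phi|\le1$, Gronwall's inequality lets $(\phi,\phi')$ grow by at most a factor $e^{C(1+|\mathrm{Re}\,x|)}$. Hence $\phi$ continues to the far ends of any horizontal strip, with $|\phi|\le e^{-(\mathrm{Re}\,x)^2/4}$ there. This gives $b>0$.

Suppose $\phi$ is analytic on a closed disc $|\xi-x|\le\delta$. Let $\xi_0$ maximize $(\delta-|\xi-x|)|\phi(\xi)|$, and put $r=\delta-|\xi_0-x|$. Then $|\phi|\le2|\phi(\xi_0)|$ within distance $r/2$ of $\xi_0$. Cauchy's estimate gives $|\phi''(\xi_0)|\le16|\phi(\xi_0)|/r^2$. Equation (3) and the maximality of $\xi_0$ yield

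$$
|\phi(x)|^2\le 8\delta^{-2}+\tfrac12\max_{\rm disc}|Q| .\tag{7}
$$

An entire $\phi$ would therefore be a polynomial, which contradicts its decay. So $b<\infty$, and the upper edge contains a singular point.

Let $x_0$ be any such point, and let $x=x_0-i\delta$ with $\delta\to0^+$. By (7), $\phi=O(1/\delta)$. The identity $(\phi'^2-\phi^4-Q\phi^2)'=-2x\phi^2$ then gives

$$
\phi'^2-\phi^4=O(\delta^{-2}).
$$

The function $Y(\zeta)=\delta\phi(x+\delta\zeta)$ solves $Y''=2Y^3+\delta^2QY$. If $Y(0)$ and $Y'(0)$ were both sufficiently small, $Y$ would be analytic for $|\zeta|<2$, and $x_0$ would be regular. Together with the last display, this shows that $|\phi|\ge c_0/\delta$ for some $c_0>0$.

It follows that $[(1/\phi)']^2=1+O(\delta^2)$. Integration proves (4) on the vertical ray, together with the corresponding formula for $\phi'$.

Now $\delta\phi(x_0+\delta\zeta)$ has Cauchy data at $\zeta=-i$ within $O(\delta^2)$ of those of $\pm1/\zeta$, which solves $Y''=2Y^3$. Continuous dependence along the lower half of $|\zeta|=1$ proves (4) in a closed half-disc. It also shows that $x_0\pm\delta$ are regular. The singular points are thus isolated and lie in a bounded set, so they are finite in number.

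Their symmetry follows from $\phi(-\bar x)=\overline{\phi(x)}$. This relation also makes $\phi$ real on the imaginary axis. If $a_j=0$, the leading term of (4) would be imaginary and unbounded there, which is impossible. ∎

Let $d(x)$ be the distance from $x$ to the set $\{x_j,\bar x_j\}$. The proof shows that $|\phi|\le C/d$ throughout the strip.

### B. Reduction to the position of the stripes

On the constraint, with $\varrho=(|v|^2+|w|^2)/2$, one has

$$
E_\infty(v,w)-E_\infty(\phi,\phi)=\tfrac12\langle v,L_2v\rangle+\tfrac12\langle w,L_2w\rangle+\int\left[(\varrho-\phi^2)^2+\tfrac\gamma4(|v|^2-|w|^2)^2\right]dx .\tag{8}
$$

Hence the minimizers of $E_\infty$ form the torus $e^{i\beta}(e^{i\alpha}\phi,e^{-i\alpha}\phi)$.

Let $\mathcal S$ be the part of the constraint manifold, in a small fixed neighborhood of $(\phi,\phi)$, on which $\mathrm{Im}\int\phi v\,dx=\mathrm{Im}\int\phi w\,dx=0$. By (8), the Hessian of $E_\infty$ on $\mathcal S$ is coercive in $\Sigma$. Every state near the torus has the form $e^{i\beta}(e^{i\alpha}v,e^{-i\alpha}w)$ with $(v,w)\in\mathcal S$, where $\alpha$ is unique modulo $\pi$.

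One integration by parts shows that both oscillatory integrals in (2), and their derivatives with respect to $(v,w)$, are $O(1/k)$ on bounded sets of $\Sigma$. By the implicit function theorem, the functional

$$
E^\alpha(v,w)=E(e^{i\alpha}v,e^{-i\alpha}w)
$$

has a unique critical point $(v_\alpha,w_\alpha)=(\phi,\phi)+O(1/k)$ on $\mathcal S$. It is a minimum, with a uniformly coercive Hessian. Denote the minimal value by $F(\alpha)$. Each derivative of $F$ is bounded uniformly in $k$.

Critical points of $F$ give stationary modes. Ground states exist and are bounded in $\Sigma$, and by compactness they approach the torus as $k\to\infty$. Therefore **the ground states correspond exactly to the global minima of $F$.**

The energy is invariant under $(v,w)\mapsto(\bar w,\bar v)$ and under $(v,w)(x)\mapsto(\bar v,\bar w)(-x)$. Uniqueness gives

$$
w_\alpha=\bar v_\alpha,\qquad v_{-\alpha}(x)=\bar v_\alpha(-x),\qquad F(-\alpha)=F(\alpha).
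$$

At $\Omega=0$, both $F$ and $v_\alpha$ have period $\pi/2$. All multiples of $\pi/4$ are then critical points, and $v_\alpha(-x)=\bar v_\alpha(x)$ at these points. Returning to $\psi_{1,2}$ gives the even and odd modes of Theorem 1.

### C. An exponentially accurate approximation

An error $\eta$ in a minimizer changes the energy only by $O(\eta^2)$. It is therefore enough to approximate $v_\alpha$ with an error close to $e^{-4bk/5}$.

Put $\tau=4\alpha+\pi$, and look for $v(x)=V(x,kx+\tau)$ and $w=\bar v$, where

$$
V(x,\theta)=\sum_mV_m(x)e^{im\theta},\qquad V_m(-\bar x)=\overline{V_m(x)} .
$$

Write $V^\#(x,\theta)=V(-x,-\theta)$ and $W=V^\#$, so that $W=\bar V$ for real arguments. The stationary equation becomes $\mathcal K+\mathcal N=0$, where

$$
\mathcal K=[-(\partial_x+k\partial_\theta)^2+x^2-\lambda]V,\qquad \mathcal N=2V^2W+2\gamma e^{-i\theta}W^3 .\tag{9}
$$

Let $K\ge1$. Let $X_p$ be the real Banach space of such series with coefficients analytic in $|\mathrm{Im}\,x|<b-K/k$, and with norm $\|V\|_p=\sum_m\sup d^p|V_m|$. Since $d\ge K/k$ in this strip,

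$$
\|V\tilde V\|_{p+q}\le\|V\|_p\|\tilde V\|_q,\qquad\|V\|_p\le(k/K)^2\|V\|_{p+2}.\tag{10}
$$

Fix a smooth even function $\chi$ that equals $1$ on $[-4/5,4/5]$ and vanishes outside $[-9/10,9/10]$. Let $P=\chi(-i\partial_x/k)$, acting on horizontal lines. This cutoff removes the resonances of the harmonics with $m\neq0$.

**Lemma 2.** *For a suitable fixed $K$ and all large $k$, there are $\lambda=\lambda_0+O(k^{-2})$ and $V=\phi+R$ such that*

$$
\|R_m\|_3\le\frac{C}{k^2(1+m^2)},\qquad\int(VW)_0\,dx=n,\tag{11}
$$

$$
(\mathcal K+\mathcal N)_0=0,\qquad(\mathcal K+\mathcal N)_m=(1-P)(\mathcal N_m-\lambda R_m)\quad(m\ne0).\tag{12}
$$

*Proof.* The constants in this proof do not depend on $K$. All operators used preserve the symmetry imposed on the coefficients.

*Step 1: nonzero harmonics.* With $T=\tanh2t$, define

$$
\Lambda(x,p)=\int_0^\infty(\cosh2t)^{-1/2}\exp\left[-\tfrac T2(x^2+p^2)-ipx(1-\mathrm{sech}\,2t)\right]dt .
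$$

The integrand multiplied by $e^{ipx}$ is Mehler's expression for $e^{-tA}e^{ipx}$. Hence $A(\Lambda e^{ipx})=e^{ipx}$.

Let $|\mathrm{Im}\,x|\le b$, and let $p$ be real with $|p|$ large. Since $0\le1-\mathrm{sech}\,2t\le T$, the exponent has real part at most $-T[(\mathrm{Re}\,x)^2+p^2]/4$. The $l$-th $p$-derivative of the exponential is thus bounded by $C_lT^{l/2}e^{-Tp^2/8}$. This gives $|\partial_p^l\Lambda|\le C_l|p|^{-2-l}$.

For $m\ne0$ set

$$
(T_mu)(x)=\int\left[\frac1{2\pi}\int\chi(p/k)\Lambda(x,p+mk)e^{ipt}dp\right]u(x-t)\,dt .
$$

Then $[-(\partial_x+imk)^2+x^2]T_mu=Pu$. On the support of the cutoff, $|p+mk|\ge|m|k/10$. Integration by parts in $p$ therefore bounds the kernel in brackets by $Cm^{-2}k^{-1}(1+k|t|)^{-5}$. Since $d(x)/d(x-t)\le1+k|t|$, we obtain

$$
\|T_mu\|_3\le C(mk)^{-2}\|u\|_3 .\tag{13}
$$

The same argument shows that $P$ is uniformly bounded on $X_3$.

*Step 2: the zero harmonic.* Let $|u|\le d^{-5}+d^{-3}$. Consider $L_\sigma y=u$, with $\sigma=6$ for even $u$ and $\sigma=2$ for odd $u$. We claim that the solution of the same parity satisfies $\|y\|_3\le C$.

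On the real axis these operators are invertible on the respective subspaces. The maximum principle at large $|x|$ gives $|y|\le C\langle x\rangle^{-3}$, where $\langle x\rangle=(1+x^2)^{1/2}$. The equation and interpolation then give $|y'|\le C\langle x\rangle^{-2}$.

Continue $y$ along the vertical line $\mathrm{Re}\,x=X$, outside discs of small fixed radius $r_0$ around the singular points. There $Q+\sigma\phi^2=\langle X\rangle^2+O(\langle X\rangle)$. The vertical derivative of $\mathcal E=(\langle X\rangle^2|y|^2+|y'|^2)^{1/2}$ is thus bounded by $C\mathcal E+|u|$, because the terms with $\langle X\rangle^2$ cancel. This proves the claim outside the discs.

Inside a disc put $\xi=x-x_j$, so that $\phi^2=\xi^{-2}+O(1)$. Integrate radially inward by variation of constants, using the solutions $\xi^3,\xi^{-2}$ for $\sigma=6$ and $\xi^2,\xi^{-1}$ for $\sigma=2$. At $|\xi|=r$,

$$
r^2|y|\le C+C\int_r^{r_0}t^3\left(t^{-5}+|y|\right)dt .
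$$

Gronwall's inequality gives $|y|\le Cr^{-3}$, which completes the claim.

The operator $y\mapsto L_4y+2\phi^2y^\#$ equals $L_6$ on even functions and $L_2$ on odd ones, and $\langle\phi,L_6^{-1}\phi\rangle>0$. Hence the problem

$$
L_4y+2\phi^2y^\#-\nu\phi=u,\qquad\int\phi y\,dx=n_1
$$

has a unique solution, with $\|y\|_3+|\nu|\le C(1+|n_1|)$.

*Step 3: the fixed point.* Put $\lambda=\lambda_0+\nu$, and let $\mathcal N^{\ge2}$ collect the terms of $\mathcal N$ that are at least quadratic in $R,R^\#$. It suffices to solve

$$
R_m=-T_m(\mathcal N_m-\lambda R_m)\quad(m\ne0),
$$

$$
L_4R_0+2\phi^2R_0^\#-\nu\phi=\nu R_0-6\gamma\phi^2(R^\#)_1-\mathcal N_0^{\ge2},\qquad2\int\phi R_0\,dx=-\int(RR^\#)_0\,dx .
$$

Inverting the left side of the second line by Step 2 turns this into a fixed-point problem for $(R,\nu)$. Consider it on the set $\|R\|_3+|\nu|\le C_1k^{-2}$, where $1\le C_1\le K^2$.

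By (10) and (13), the map in the first line has Lipschitz constant $C/K^2$, and its value at zero has norm at most $Ck^{-2}$. The map in the second line vanishes at zero. It consists of a linear map of $R-R_0$, of norm at most some $C_0\ge1$, and terms with Lipschitz constant $CC_1/K^2$.

In the norm $\|R_0\|_3+|\nu|+4C_0\|R-R_0\|_3$, the whole map has Lipschitz constant at most $1/4+CC_1/K^2$. Choose first $C_1$ and then $K$ large. The map is then a contraction of the ball of radius $C_1k^{-2}$. The decay in $m$ in (11) follows from (13). ∎

From now on $K$ is fixed. For $p\ge2$ and real $\xi$, shifting the contour gives

$$
\left|\int u(x)e^{i\xi x}dx\right|\le C\|u\|_p\,k^{p-1}e^{-|\xi|(b-K/k)} .\tag{14}
$$

By (12) and (14), the function $v=V(x,kx+\tau)$ solves the stationary equation with an $L^2$ error $O(\eta)$, where $\eta=k^2e^{-4bk/5}$. It is within $O(1/k)$ of $\phi$ in $\Sigma$, because $v-\phi=O(k^{-2})$ and $A(v-\phi)=O(1)$ in $L^2$. By (11), (14), and the symmetry of $V_0$, the pair $(v,\bar v)$ satisfies the conditions defining $\mathcal S$ up to $O(ke^{-bk})$.

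Project this pair onto $\mathcal S$. The gradient of the action $E^\alpha-\frac\lambda2\int(|v|^2+|w|^2)dx$ is $O(\eta)$ there, and the Hessian on $\mathcal S$ is coercive. Consequently $v_\alpha=v+O(\eta)$ in $\Sigma$, and

$$
F(\alpha)=\lambda n+\int B(x,kx+\tau)\,dx+O(\eta^2),
$$

where

$$
B=\tfrac12(W\mathcal K+V\mathcal K^\#)+U,\qquad U=V^2W^2+\tfrac\gamma2\left(e^{i\theta}V^4+e^{-i\theta}W^4\right).
$$

We have $B^\#=B$, and (12) gives $\|B\|_4\le C$. By (14), the harmonics with $|m|\ge2$ contribute $O(k^3e^{-2bk})$. Therefore

$$
F(\alpha)=F_0-c\cos4\alpha+r(\alpha),\qquad c=2\int B_1(x)e^{ikx}dx,\qquad\|r\|_{C^4}=O(e^{-3bk/2}).\tag{15}
$$

The last bound follows by interpolation between $r=O(\eta^2)$ and the uniform bounds on the higher derivatives of $F$.

### D. The prefactor and its positivity

Near $x_j$ put $x=x_j+z/k$ and $(\mathcal V,\mathcal W)=\epsilon_j(V,W)/k$. By (4), (11), and Montel's theorem, every sequence $k\to\infty$ has a subsequence along which these functions converge locally uniformly in $\mathrm{Im}\,z<-K$. We use the same letters for the limits. They satisfy

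$$
|\mathcal V_m-\delta_{m0}/z|+|\mathcal W_m-\delta_{m0}/z|\le C(1+m^2)^{-1}|z|^{-3}.
$$

Fourier inversion on horizontal lines gives

$$
\mathcal V=i\int_0^\infty f(s,\theta)e^{-isz}ds,\qquad\mathcal W=i\int_0^\infty h(s,\theta)e^{-isz}ds,
$$

with continuous $f$ and $h$. Let $|\cdot|_1$ denote the sum of the moduli of the Fourier coefficients in $\theta$. Using the line $\mathrm{Im}\,z=-K-1/s$, we get $|f-1|_1+|h-1|_1\le Cs^2e^{Ks}$.

After division by $k^3$, the terms with $x^2$ and $\lambda$ in (12) tend to zero. The operator $P$ becomes multiplication by $\chi(s)$, and products become convolutions, $(f*h)(s)=\int_0^sf(s-t)h(t)dt$. Thus, for $0\le s\le1/2$,

$$
\begin{aligned}
(m-s)^2f_m&=2\left(f*f*h+\gamma e^{-i\theta}h*h*h\right)_m,\\
(m-s)^2h_m&=2\left(h*h*f+\gamma e^{i\theta}f*f*f\right)_m .
\end{aligned}\tag{16}
$$

**Lemma 3.** *System (16) has exactly one continuous solution on $[0,1/2]$ with $|f-1|_1+|h-1|_1=O(s^2)$. All Fourier coefficients of $f-1$ and $h-1$ are nonnegative.*

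*Proof.* Existence has just been shown. Divide by $(m-s)^2$ and write the system as $(f,h)=\mathcal T(f,h)$. Take two pairs in the stated class, and let $e(s)=\max(|\delta f|_1,|\delta h|_1)$ measure their difference.

The linearization of the first right side at $(1,1)$ is $s*(4\delta f+2\delta h+6\gamma e^{-i\theta}\delta h)$, and the second is analogous. Since $\gamma<1$, the zero harmonics of the two images under $\mathcal T$ differ by at most $s^{-2}(10\,s*e+C\,s^3*e)$. The other harmonics together differ by at most $C\,s*e$.

For the weight $e_\rho=s^2e^{\rho s}$ one has

$$
s*e_\rho\le\min(s^2/12,\rho^{-2})\,e_\rho,\qquad s^3*e_\rho\le s^2\rho^{-2}e_\rho .
$$

So $\mathcal T$ has Lipschitz constant $5/6+C\rho^{-2}$ in the norm $\sup(e/e_\rho)$. This is below $1$ for large $\rho$, which proves uniqueness. Conjugating the Fourier coefficients gives another solution, so they are real.

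Form $(f^+,h^+)$ by replacing the coefficients of $f-1$ and $h-1$ with their positive parts. Then $\mathcal T(f^+,h^+)\ge\mathcal T(1,1)\ge(1,1)$ coefficientwise. The discarded negative parts are therefore bounded coefficientwise by $|\mathcal T(f,h)-\mathcal T(f^+,h^+)|$. The contraction estimate forces them to vanish. ∎

Now move the integral for $c$ in (15) to the line $\mathrm{Im}\,x=b-2K/k$. Divide this line into the parts nearest to each $x_j$. On each part, $k^{-4}|B_1|\le C|z|^{-4}$, so dominated convergence applies. Write the limit of $k^{-4}B_1$ as $\int_0^\infty\beta(s)e^{-isz}ds$. The point $x_j$ then contributes

$$
4\pi k^3e^{ikx_j}[\beta(1)+o(1)]
$$

to $c$. The two kinetic terms of $B$ contribute equally, as the substitution $(m,s)\to(1-m,1-s)$ shows. Hence

$$
\beta(1)=U[f,h]_1(1)-\sum_m\int_0^1(m-s)^2f_m(s)h_{1-m}(1-s)\,ds,\tag{17}
$$

where $U[f,h]$ is $U$ with $V,W$ replaced by $f,h$ and products replaced by convolutions.

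Split the last integral at $s=1/2$. For $s<1/2$, use the first equation of (16) for $f_m(s)$. For $s>1/2$, use the second one for $h_{1-m}(1-s)$.

The first term of (17) is an integral over $s_1+\dots+s_4=1$, where at most one $s_i$ can exceed $1/2$. The right sides of (16) are the convolution forms of $\partial U/\partial W$ and $\partial U/\partial V$. So the second term of (17) cancels exactly the part of the first term in which some $s_i>1/2$.

Let $\tilde f,\tilde h$ be $f,h$ restricted to $[0,1/2]$ and extended by zero. We have shown that

$$
\Theta(\gamma)\equiv4\pi\beta(1)=4\pi\left[\tilde f*\tilde f*\tilde h*\tilde h+\tfrac\gamma2\left(e^{i\theta}\tilde f^{*4}+e^{-i\theta}\tilde h^{*4}\right)\right]_{m=1,\ s=1}.\tag{18}
$$

By Lemma 3, this number does not depend on the subsequence, on $j$, or on $N$. Summing over $j$ gives

$$
c=\Theta(\gamma)\,k^3e^{-bk}[S(k)+o(1)] .\tag{19}
$$

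Every term in (18) is nonnegative. To bound $\Theta$ from below, let $I$ be the indicator function of $[0,1/2]$, and put $u=f_1+h_1$. Then

$$
I^{*4}(1)=\tfrac1{12},\qquad 2I^{*3}(1-s)=(1-s)^2-3(\tfrac12-s)^2\quad(0\le s\le\tfrac12).
$$

System (16) and positivity give $(1-s)^2u\ge6\,s*u+\gamma s^2$. Hence

$$
\frac{\Theta}{4\pi}\ge\frac\gamma{24}+2\int_0^{1/2}u(s)\,I^{*3}(1-s)\,ds=\frac\gamma{24}+\int_0^{1/2}\left[(1-s)^2u-6\,s*u\right]ds\ge\frac\gamma{12}.
$$

Finally, $2G\Delta=F(\pi/4)-F(0)$, so $G\Delta=c+O(e^{-3bk/2})$. This proves Theorem 1(a).

### E. Ground states and their stability

The remainder $r$ in (15) is even and has period $\pi/2$. Its derivative therefore vanishes at all multiples of $\pi/4$, and

$$
F'(\alpha)=\left[4c+O(e^{-3bk/2})\right]\sin4\alpha .
$$

Together with Sec. III B, this identifies the ground states as stated in (b).

Orbital stability follows from the Cazenave-Lions argument [13]. The Cauchy problem is globally well posed in $\Sigma$ and conserves $H$ and $N$. Minimizing sequences are precompact because of the compact embedding. Hence the set of ground states is stable. It consists of two disjoint phase orbits, so each orbit is stable.

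To prove (c), perturb a stationary mode by $\delta v=p+iq$, $\delta w=\bar p+i\bar q$. Here $p$ and $q$ are complex functions, and we use the real inner product. The symmetry $(v,w)\mapsto(\bar w,\bar v)$ reverses the sign of $q$. The quadratic part of the action therefore splits as $\langle p,\mathcal L_1p\rangle+\langle q,\mathcal L_2q\rangle$, and the BdG equations read

$$
2\partial_tp=\mathcal L_2q,\qquad2\partial_tq=-\mathcal L_1p .
$$

By (8), $\mathcal L_2$ converges in form norm to $L_2$ on $\mathrm{Re}\,q$ and to $L_{2+4\gamma}$ on $\mathrm{Im}\,q$. Phase invariance gives $\mathcal L_2v_\alpha=0$. Thus $\mathcal L_2$ is uniformly positive on $v_\alpha^\perp$. As in Ref. [14], the lowest eigenvalue of $\mathcal L_2\mathcal L_1$ on this subspace is

$$
4\omega^2=\min_{p\perp v_\alpha}\frac{\langle p,\mathcal L_1p\rangle}{\langle p,\mathcal L_2^{-1}p\rangle}.\tag{20}
$$

Write $p=tp_0+y$, where $p_0=iv_\alpha+\partial_\alpha v_\alpha=i\phi+O(1/k)$ and $(y,\bar y)$ is tangent to $\mathcal S$. The point $v_\alpha$ is critical on $\mathcal S$ for every $\alpha$, so the mixed term in the numerator vanishes:

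$$
\langle p,\mathcal L_1p\rangle=\tfrac12t^2F''(\alpha)+\langle y,\mathcal L_1y\rangle .
$$

The last term is coercive. If the quotient in (20) does not exceed its value at $p_0$, then $\|y\|_\Sigma=O(|F''|^{1/2}|t|)$, and the denominator is $t^2[\Gamma+o(1)]$. Therefore $\omega^2=F''[1+o(1)]/(8\Gamma)$. By (15), $F''=\pm16c\,[1+o(1)]$ at the even and odd modes. This proves (6).

For (d), note that $S(k)=\sum_je^{ia_jk}$ with distinct nonzero $a_j$. The averages of $S$ and $S^2$ over long intervals tend to $0$ and $\ell$, uniformly in the position of the interval. Since $|S|\le\ell$, the positive and negative parts of $S$ each have average at least $1/2-o(1)$. Each of the sets $\{\pm S\ge1/4\}$ thus fills at least the fraction $1/(5\ell)$ of every sufficiently long interval. By (5), the two cases of (b) hold on these sets for large $k$.

For any $\varepsilon>0$, the remaining values of $k$ eventually lie in $\{|S|<\varepsilon\}$. The upper density of this set tends to zero with $\varepsilon$. This follows from Weyl's equidistribution theorem, since the zeros of a nonzero trigonometric polynomial on a torus have measure zero. Theorem 1 is proved. ∎

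If the edge of the strip carries a single pair of singular points $\pm a+ib$, the pattern is asymptotically periodic. The switches then occur at $\kappa=(l+\frac12)\pi/(4a)+o(1)$, with integer $l\to\infty$.

## IV. Asymmetric ground states under the Zeeman splitting

Reference [4] found numerically that the Zeeman splitting deforms odd modes into asymmetric ones, which join an even mode in a pitchfork bifurcation. The above construction locates this bifurcation. Define

$$
D(\gamma)=(f*f)_0(\tfrac12)-(h*h)_1(\tfrac12).
$$

**Theorem 2.** *Let $g_1<g\le3g_1$, which includes the case $g=2g_1$ of Ref. [4]. Then $D>0$. Fix $\varepsilon>0$, and let $k$ be large with $S(k)\le-\varepsilon$ and $|S(k/2)|\ge\varepsilon$. There is a threshold*

$$
\Omega_c=\frac{2\Theta}{\pi D}\left|\frac{S(k)}{S(k/2)}\right|k^2e^{-bk/2}\,[1+o(1)]\tag{21}
$$

*with the following properties. For $0<|\Omega|<\Omega_c$ there are exactly two ground states. They are mirror images of each other and are neither even nor odd. They merge continuously at $|\Omega|=\Omega_c$. For $\Omega_c\le|\Omega|\le2\Omega_c$ the ground state is unique and even.*

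*Proof.* Here $\gamma\le1/3$. Suppose that $|f-1|_1$ and $|h-1|_1$ are at most $5s^2$ on $[0,1/2]$. Since $(m-s)^2\ge s^2$ for all $m$, each component of $\mathcal T(f,h)$ differs from $1$ by at most

$$
\left[4\gamma+2(1+\gamma)\left(\frac54+\frac{5^2}{240}+\frac{5^3}{80640}\right)\right]s^2\le5s^2 .
$$

The term $4\gamma$ comes from $\mathcal T(1,1)$, and the others from the linear, quadratic, and cubic corrections. The contraction $\mathcal T$ preserves this set, so the solution of (16) lies in it. Hence $(h*h)_1(\frac12)\le\frac5{12}+\frac{25}{960}<\frac12$. Lemma 3 gives $(f*f)_0(\frac12)\ge\frac12$, so $D>0$.

The reduction of Sec. III B applies for bounded $\Omega$. The Zeeman term and its derivatives are $O(|\Omega|/k)$. Thus, in $C^4$ with respect to $\alpha$,

$$
F(\alpha;\Omega)=F(\alpha)+\Omega Z(\alpha)+O(\Omega^2/k^2),\qquad\partial_\Omega F=Z+O(|\Omega|/k^2),
$$

where $Z=\mathrm{Re}\int e^{i(kx/2+2\alpha)}v_\alpha^2\,dx$ is evaluated at $\Omega=0$.

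Substitute $v_\alpha=V(x,kx+\tau)+O(\eta)$. By (14), only the harmonics $m=0$ and $m=-1$ of $V^2$ exceed this error. Interpolation gives $Z=\zeta\cos2\alpha+O(e^{-3bk/4})$ in $C^4$, where

$$
\zeta=\int\left[(V^2)_0-(W^2)_1\right]e^{ikx/2}dx=-2\pi k\,e^{-bk/2}\,[D\,S(k/2)+o(1)] .
$$

The last equality follows from the limiting argument of Sec. III D, now with the majorant $C|z|^{-2}$ and at $s=1/2$.

The function $F(\alpha;\Omega)$ is even and $\pi$-periodic. It is therefore a $C^2$ function $\mathcal F$ of $y=\cos2\alpha\in[-1,1]$, and $C^4$ bounds in $\alpha$ give $C^2$ bounds in $y$. By (19), $c<0$. For $\Omega=O(k^2e^{-bk/2})$ we obtain, uniformly in $y$,

$$
\mathcal F'=4|c|y+\Omega\zeta+o(|c|),\qquad\mathcal F''=4|c|[1+o(1)],\qquad\partial_\Omega\mathcal F'=\zeta[1+o(1)] .
$$

So $\mathcal F$ has a unique minimizer. It equals $0$ at $\Omega=0$ and moves continuously and strictly monotonically with $\Omega$ until it reaches an endpoint, where it stays. The endpoint is reached at $|\Omega|=4|c/\zeta|[1+o(1)]$, which is (21). The threshold is the same for both signs of $\Omega$, by the symmetry $(\alpha,\Omega)\to(\alpha+\pi/2,-\Omega)$.

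An interior minimizer $y\ne0$ gives the two asymmetric states $\pm\alpha$. An endpoint gives a single even mode. ∎

## V. Conclusion

The alternation observed in Ref. [4] is a property of the true ground state of the trapped SO-coupled BEC. It continues indefinitely for every $N>0$ and all $g>g_1>0$. Equations (5), (6), and (21) give the pinning energy, the sliding frequency or instability rate, and the critical Zeeman splitting. The exponential rate and the oscillation are set by the singularities of the scalar envelope, and the constant $\Theta$ depends only on $g/g_1$.

The results are asymptotic in $\kappa$, and the proof gives no explicit value of $\kappa_0$. We have not determined the number $\ell$ of nearest singular points, which affects the spacing of the switches but not their existence. The nature of the transitions within the set of density zero where $|\Delta|\le e^{-4bk/3}$ also remains open.

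## References

[1] Y.-J. Lin, K. Jiménez-García, and I. B. Spielman, Nature **471**, 83 (2011).

[2] C. Wang, C. Gao, C.-M. Jian, and H. Zhai, Phys. Rev. Lett. **105**, 160403 (2010); Y. Li, L. P. Pitaevskii, and S. Stringari, Phys. Rev. Lett. **108**, 225301 (2012); G. I. Martone and S. Stringari, arXiv:2608.10722.

[3] K. T. Geier, G. I. Martone, P. Hauke, and S. Stringari, Phys. Rev. Lett. **127**, 115301 (2021).

[4] D. A. Zezyulin, R. Driben, V. V. Konotop, and B. A. Malomed, Phys. Rev. A **88**, 013607 (2013); arXiv:1305.1147.

[5] W. Bao and Y. Cai, SIAM J. Appl. Math. **75**, 492 (2015); arXiv:1407.5815.

[6] A. Aftalion and R. Rodiac, arXiv:1710.03644.

[7] G. Hwang, T. R. Akylas, and J. Yang, arXiv:1107.0331; C. J. Lustri, P. G. Kevrekidis, and D. E. Pelinovsky, arXiv:2604.01979.

[8] M. Jenkinson and M. I. Weinstein, Nonlinearity **29**, 27 (2016); arXiv:1405.3892.

[9] G. L. Alfimov, E. V. Medvedeva, and D. E. Pelinovsky, Phys. Rev. Lett. **112**, 054103 (2014).

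[10] I. Baldomá, M. Guardia, and D. E. Pelinovsky, *On a countable sequence of homoclinic orbits arising near a saddle-center point*, Commun. Math. Phys. (2025).

[11] Y. Pomeau, A. Ramani, and B. Grammaticos, Physica D **31**, 127 (1988); M. D. Kruskal and H. Segur, Stud. Appl. Math. **85**, 129 (1991); Yu. B. Suris, Nonlinearity **7**, 1225 (1994); V. G. Gelfreich and V. F. Lazutkin, Russian Math. Surveys **56**, 499 (2001).

[12] E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A **61**, 043602 (2000); W. Bao and Y. Cai, Kinet. Relat. Models **6**, 1 (2013).

[13] T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).

[14] N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron. **16**, 783 (1973).
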